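\documentclass[12pt,reqno,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage[letterpaper,textwidth=5.95in,textheight=8.7in,centering]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bz}{\mathbf{0}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\im}{im}

\title[A single-orbit criterion for closed characteristics]
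{A single-orbit criterion for multiple closed characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a compact strictly star-shaped \(C^3\) hypersurface in \(\R^{2n}\), \(n\ge2\), has at least \(n\) prime closed characteristics as soon as one of them is elliptic and nonresonant. The other characteristics may be degenerate and may have arbitrary indices and mean indices. For nondegenerate hypersurfaces we also remove the positivity hypothesis from the mean index criterion of Fan and Zhao, and we obtain the bound \(n\) whenever a single positive integer is not the Conley--Zehnder index of a good iterate. The proof applies Smith theory to multiplication by a cohomology class carried by a high iterate of the elliptic orbit. Nonresonant ellipsoids attain the bound.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

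Fix \(n\ge2\) and a compact \(C^3\) hypersurface \(\Sigma\subset\R^{2n}\) that is strictly star-shaped about the origin. The standard Liouville form induces a contact form on \(\Sigma\), and the periodic orbits of its Reeb flow are the closed characteristics. Let \(\PP\) be the set of prime closed characteristics, taken up to time shift. For \(y\in\PP\), let \(\tau_y\) be the least period and \(P_y\) the transverse return map. The multiplicity conjecture predicts that \(\#\PP\ge n\). We derive this inequality from a property of the linearized flow along a single orbit.

The iterate \(y^m\) is \emph{nondegenerate} if one is not an eigenvalue of \(P_y^m\). In that case \(\mu_y(m)\) denotes its transverse Conley--Zehnder index, and \(y^m\) is \emph{good} if \(\mu_y(m)\equiv\mu_y(1)\pmod 2\). If all iterates of \(y\) are nondegenerate, the mean index \(\Delta_y=\lim\mu_y(m)/m\) satisfies
\[
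 |\mu_y(m)-m\Delta_y|\le n-1 .
\]
Our hypothesis is that this estimate is sharp for one orbit.

\begin{theorem}\label{thm:main}
Let \(n\ge2\), and let \(\Sigma\subset\R^{2n}\) be a compact strictly star-shaped \(C^3\) hypersurface. Assume that some \(x\in\PP\) has the following property:
\begin{itemize}
\item[\textup{(E)}] all iterates of \(x\) are nondegenerate, and
\(\sup_{m\ge1}\bigl(\mu_x(m)-m\Delta_x\bigr)=n-1\).
\end{itemize}
Then \(\#\PP\ge n\). If \(\PP\) is finite, it contains \(n\) characteristics whose periods have pairwise irrational ratios.
\end{theorem}

\begin{corollary}\label{cor:elliptic}
Suppose that, for some \(x\in\PP\), the map \(P_x\) is symplectically conjugate to a direct sum of rotations through angles \(2\pi\alpha_1,\dots,2\pi\alpha_{n-1}\), and that \(\sum_jc_j\alpha_j\notin\Z\) for all nonnegative integers \(c_j\) that are not all zero. Then \(\#\PP\ge n\).

In particular, \(\#\PP\ge n\) if one closed characteristic has multipliers \(e^{\pm2\pi i\alpha_j}\) with \(1,\alpha_1,\dots,\alpha_{n-1}\) linearly independent over \(\Q\).
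\end{corollary}

Nothing is required of the other closed characteristics, not even nondegeneracy. The index and the mean index of \(x\) itself are also unrestricted. Example~\ref{ex:ellipsoid} shows that the number \(n\) cannot be raised.

Our remaining results concern the hypothesis
\begin{itemize}
\item[(H1)] all iterates of all prime closed characteristics are nondegenerate.
\end{itemize}
Under (H1), let \(C_j\) be the number of good iterates \(y^m\) with \(\mu_y(m)=j\). Fan and Zhao \cite[Theorem~1.1]{FZ} proved that \(\#\PP\ge n\) if (H1) holds, every mean index is positive, and \(\Delta_y\ge1\) whenever \(\mu_y(1)\equiv n\pmod2\). This congruence singles out the orbits with negative mean Euler characteristic. The next theorem contains their result.

\begin{theorem}\label{thm:nondeg}
Assume \textup{(H1)}. Each of the following conditions implies \(\#\PP\ge n\):
\begin{itemize}
\item[\textup{(a)}] no \(y\in\PP\) with \(\mu_y(1)\equiv n\pmod2\) has \(0<\Delta_y<1\);
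\item[\textup{(b)}] \(C_j=0\) for at least one integer \(j\ge1\);
\item[\textup{(c)}] \(C_{n-1}\ne C_{n+1}\).
\end{itemize}
\end{theorem}

We deduce the three cases from \cite{FZ}, \cite{DLLW}, and Theorem~\ref{thm:main}, respectively, by means of the following description of the numbers \(C_j\).

\begin{theorem}\label{thm:coefficients}
Assume that \textup{(H1)} holds and that \(\PP\) is finite. Then all mean indices are positive, and \(C_j\le C_{j+2}\) for every \(j\in\Z\), with equality for \(j\ge n\). If \(C_{n-1}<C_{n+1}\), some \(x\in\PP\) satisfies \textup{(E)}.
\end{theorem}

We do not prove the full conjecture, even under (H1). Remark~\ref{rem:open} describes the case that remains.

Rabinowitz \cite{Rab} proved that \(\PP\ne\varnothing\), and Hu and Long \cite{HL} found a second orbit under (H1). Long and Zhu \cite{LZ} obtained \(n\) orbits on nondegenerate convex hypersurfaces. \c{C}ineli, Ginzburg, and G\"urel \cite{CGG} obtained \(n\) orbits for all smooth dynamically convex hypersurfaces, degenerate or not. Duan, Liu, Long, and Wang \cite[Theorem~1.2]{DLLW} proved the bound \(n\) under (H1) when all mean indices are nonzero and
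\begin{equation}\label{eq:DLLW}
 C_0=0\quad(n\text{ even}),\qquad
 C_{-1}=C_0=C_1=0\quad(n\text{ odd}).
\end{equation}
These results on the bound \(n\), like that of \cite{FZ}, constrain all closed characteristics at once. For general star-shaped hypersurfaces in higher dimensions, even the existence of a second orbit is listed as open in \cite{CGGHZ}. In the direction converse to Corollary~\ref{cor:elliptic}, that paper finds two irrationally elliptic orbits on every dynamically convex hypersurface with finite \(\PP\). Concerning the first assertion of Theorem~\ref{thm:coefficients}, negative mean indices were excluded for smooth hypersurfaces in \cite[Theorem~B]{CGGF}. The absence of zero mean indices is conjectured in \cite[Conjecture~1.5]{DLLW} and proved there under (H1) for \(n=3\).

Here is the idea of the proof of Theorem~\ref{thm:main}. A discrete action functional attaches a cohomology group to each time \(t>0\). If \(\PP\) is finite, the dimensions of these groups are bounded, and the Smith inequality makes them maximal on arbitrarily long intervals. In such an interval, an iterate \(x^T\) with index close to \(T\Delta_x+n-1\) carries a class \(\sigma\). Multiplication by \(\sigma\) turns all rotation angles of \(x\) slightly forward. We use it to pass from an iterate whose angles lie just below full turns to an iterate whose angles lie just above them. The index gains an extra \(2(n-1)\) in this passage. If the multiplication were onto, the class of the second iterate would pull back to a class that is detected at the first iterate but whose degree is too small by \(2(n-1)\). A \(\Z/p\)-equivariant cup-length count would then give \(n-1\) further periods just above the period of the first iterate. The multiplication need not be onto. However, the ranks of such maps can only decrease when all times are multiplied by \(p\). They therefore stabilize at a suitable scale, and this supplies the weak form of surjectivity that we need.

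Several ingredients are borrowed. The use of a bound on bar lengths together with the Smith inequality goes back to Shelukhin \cite{Sh}. The uniform dimension bound and the long intervals of maximal dimension are due to \c{C}ineli, Ginzburg, and G\"urel \cite{CGG,CGGF}, who work with filtered symplectic homology. We reprove them for Chaperon's discrete action \cite{Ch}; Allais \cite{Al} applied Smith theory to homogeneous generating functions in a similar way. Our product is a discrete Chas--Sullivan product, and its local computation parallels \cite{GH,CGGP}. Its equivariant version is modeled on the operations of \cite{Se,ShZ,SW}. The final count imitates the localization proof that a Hamiltonian circle action on a closed \(2m\)-manifold has at least \(m+1\) fixed points. The step we have not seen elsewhere is the stabilization of ranks and its use to compare two iterates of one orbit.

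Section~\ref{sec:prelim} introduces the functional and its local groups. Section~\ref{sec:product} constructs the product and bounds the dimensions, and Section~\ref{sec:smith} contains the equivariant estimates. Theorem~\ref{thm:main} and its corollary are proved in Section~\ref{sec:main-proof}, and Theorems~\ref{thm:nondeg} and~\ref{thm:coefficients} in Section~\ref{sec:nondeg}.

\noindent\emph{Notation.}
We write \(\{a\}=a-\lfloor a\rfloor\). For \(\zeta\in\R^M\), \(|\zeta|_\infty\) is the maximum norm and \(\|\zeta\|\) is the distance to \(\Z^M\) in that norm. Cohomology has coefficients in \(\F=\Z/p\) for an odd prime \(p\). For a closed set \(Z\subset E\) we put \(H_Z^*(E)=H^*(E,E\setminus Z)\). The Thom class of a linear subspace \(V\subset E\) is \([V]\in H^*_V(E)\).

\section{Preliminaries}\label{sec:prelim}

All our theorems are trivial or vacuous if \(\PP\) is infinite, so \emph{we assume from now on that \(\PP\) is finite}. A \emph{period} is a number \(m\tau_y\) with \(y\in\PP\) and \(m\ge1\). Hypothesis (H1) is not used before Section~\ref{sec:nondeg}.

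\subsection{The iteration formula}

Suppose that all iterates of \(y\) are nondegenerate. Long's iteration formula \cite[Theorem~9.3.1]{Long}, in the form given in \cite[Section~2.2]{FZ}, provides an integer \(A_y\) and irrational numbers \(\alpha_{y1},\dots,\alpha_{y\kappa_y}\in(0,1)\) such that
\begin{equation}\label{eq:iteration}
 \mu_y(m)=mA_y+\sum_{j=1}^{\kappa_y}\bigl(2\lfloor m\alpha_{yj}\rfloor+1\bigr)
 =m\Delta_y+\sum_{j=1}^{\kappa_y}\bigl(1-2\{m\alpha_{yj}\}\bigr).
\end{equation}
Here \(2\kappa_y\) is at most the number of eigenvalues of \(P_y\) on the unit circle, counted with multiplicity. If \(P_y\) is a direct sum of rotations, then \(\kappa_y=n-1\) and the \(2\pi\alpha_{yj}\) are the rotation angles.

Thus (E) says that \(\kappa_x=n-1\) and that the vectors \((\{m\alpha_{xj}\})_j\) come arbitrarily close to zero. In this case no \(P_x^m\) has a real eigenvalue. Hence \(\det(I-P_x^m)>0\) for all \(m\), and all iterates of \(x\) are good.

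\subsection{The discrete action}

Let \(H\) be the function on \(\R^{2n}\) that is positively homogeneous of degree two and equals one on \(\Sigma\). Its Hamiltonian flow \(\phi^t\) commutes with dilations and restricts to the Reeb flow on \(\Sigma\). Use canonical coordinates \((\xi,\eta)\in\R^n\times\R^n\), so that \(\dot\xi=\partial_\eta H\) and \(\dot\eta=-\partial_\xi H\). Since \(\nabla H\) is Lipschitz, there is \(\tau_0>0\) such that \(\phi^\tau\) has a generating function \(h_\tau\) for \(0\le\tau<\tau_0\):
\[
 \phi^\tau(\xi,\eta)=(\xi',\eta')\iff
 \xi'-\xi=\partial_{\eta'}h_\tau(\xi,\eta'),\quad
 \eta-\eta'=\partial_\xi h_\tau(\xi,\eta').
\]
The function \(h_\tau\) is homogeneous of degree two, of class \(C^1\), and of class \(C^3\) off the origin. Moreover \(h_0=0\), and the Hamilton--Jacobi equation gives a constant \(c_H>0\) with
\begin{equation}\label{eq:HJ}
 \partial_\tau h_\tau(\xi,\eta')=H(\xi,\eta)\ge c_H\bigl(|\xi|^2+|\eta'|^2\bigr).
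\end{equation}

A \emph{word} of length \(k\) is a sequence \(\bt=(t_1,\dots,t_k)\in[0,\tau_0)^k\). Its \emph{time} is \(|\bt|=\sum t_i\). Unless stated otherwise, times are positive. We write \(\bt\bs\) for concatenation and \(\bt^m\) for \(m\)-fold repetition. On \(E_\bt=(\R^{2n})^k\) define
\begin{equation}\label{eq:action}
 F_\bt(w)=\sum_{i\in\Z/k}\bigl(\eta_i\cdot(\xi_{i+1}-\xi_i)-h_{t_i}(\xi_i,\eta_i)\bigr),
 \qquad w=(\xi_i,\eta_i)_i .
\end{equation}
The point \(w\) is critical exactly when the points \(z_i=(\xi_i,\eta_{i-1})\) satisfy \(\phi^{t_i}(z_i)=z_{i+1}\). So the critical points on the unit sphere \(S\subset E_\bt\) form a set \(K_\bt\) consisting of one circle for each iterate of period \(|\bt|\). Near \(K_\bt\) the function is \(C^3\), and the kernel of its Hessian is isomorphic to \(\ker(d\phi^{|\bt|}(z_1)-I)\). By Euler's identity, \(K_\bt\) is also the set of critical points of \(F_\bt|_S\) on its zero level.

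Put
\[
 X_\bt=\{F_\bt>0\},\qquad R(\bt)=H^*(E_\bt,X_\bt)=H^*_{\{F_\bt\le0\}}(E_\bt).
\]
If \(\bt\le\bt'\) entrywise, then \(X_{\bt'}\subset X_\bt\) by \eqref{eq:HJ}. The induced map \(R(\bt)\to R(\bt')\) is called \emph{continuation}.

Let \(\bz\) be the zero word of length \(k'\), and mark its variables by primes. With \(\xi'_{k'+1}=\xi_1\), we have
\begin{equation}\label{eq:stabilization}
 F_{\bt\bz}(w,w')=F_\bt(w)+\sum_{i=1}^{k'}(\eta'_i-\eta_k)\cdot(\xi'_{i+1}-\xi'_i).
\end{equation}
The sum is a nondegenerate quadratic form of signature \((nk',nk')\) in coordinates complementary to \(w\). The equations \(\xi'_1=\dots=\xi'_{k'}=\xi_1\) define a maximal subspace on which this form is nonpositive. Cup product with the Thom class of this subspace is therefore the usual suspension isomorphism
\begin{equation}\label{eq:suspension}
 R^*(\bt)\cong R^{*+nk'}(\bt\bz),
\end{equation}
and it commutes with continuation.

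\begin{lemma}\label{lem:invariance}
\textup{(i)} The space \(R(\bt)\) has finite dimension. If \(\bt\le\bt'\) and \((|\bt|,|\bt'|]\) contains no period, continuation is an isomorphism.

\textup{(ii)} If \(\bt\) has length \(k\) and time \(t\), the number \(b_j(t)=\dim R^{nk-j}(\bt)\) depends only on \(j\) and \(t\). The rank of a continuation map depends only on the two times.
\end{lemma}

\begin{proof}
Along a path of words whose times are not periods, zero is a regular value of \(F|_S\). The sets \(\{F\ge0\}\cap S\) then form an isotopy of compact manifolds with boundary. This proves (i) when \(|\bt|\) is not a period. In general \(X_\bt\) is the increasing union of the open sets \(X_{\bt+\eps(\bt'-\bt)}\) as \(\eps\downarrow0\), and the inclusions among these are homotopy equivalences.

For (ii), we may equalize lengths by \eqref{eq:suspension}. Words of a given length and time form a convex set. Two nearby words in it continue isomorphically to their entrywise maximum, by (i). So the dimensions are locally constant on this set. The same argument applies to pairs \(\bt\le\bt'\) with given times.
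\end{proof}

We set \(r(t)=\sum_jb_j(t)\).

\subsection{Local groups}

For a word with positive entries define
\[
 J(\bt)=\varinjlim_{\NN}H^*(\NN,\NN\cap X_\bt),
\]
where \(\NN\) runs over the neighborhoods of \(K_\bt\) in \(S\). This group is a direct sum over the circles in \(K_\bt\).

\begin{lemma}\label{lem:exact}
Let \(\bt\) have positive entries, let \(\bt^-\le\bt\) have smaller time, and suppose that \((|\bt^-|,|\bt|)\) contains no period. Then there is an exact sequence
\[
 \cdots\to R^j(\bt^-)\to R^j(\bt)\to J^j(\bt)
 \xrightarrow{\ \partial\ }R^{j+1}(\bt^-)\to\cdots .
\]
In particular, \(\dim J(\bt)\) is finite and depends only on \(|\bt|\).
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:invariance}(i) we may take \(\bt^-=(1-\eps)\bt\) with \(\eps\) arbitrarily small. The sequence of the triple \((E_\bt,X_{\bt^-},X_\bt)\) has third term \(H^*(X_{\bt^-}\cap S,X_\bt\cap S)\), independent of \(\eps\). By \eqref{eq:HJ}, the sets \(X_{\bt^-}\cap S\) form a neighborhood basis of the compact set \(Y=\{F_\bt\ge0\}\cap S\). So the third term is the cohomology over \(Y\) of the complex of sheaves of cochains supported in \(\{F_\bt\le0\}\). The stalk of this complex at \(w\) is \(\varinjlim H^*(B,B\cap X_\bt)\), where \(B\) runs over neighborhoods of \(w\) in \(S\). It vanishes where \(F_\bt>0\) and at regular points of the zero level. Hence the cohomology over \(Y\) equals the cohomology over \(K_\bt\), which is \(J(\bt)\). The last assertion follows from Lemma~\ref{lem:invariance}.
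\end{proof}

For a nonzero critical point \(w\), let \(\iota(w)\) be the number of positive eigenvalues of the Hessian. A subspace on which the Hessian is positive definite is called \emph{positive}.

\begin{lemma}\label{lem:circle}
Let \(\bt\) have positive entries and length \(k\), and let \(y^m\) be a nondegenerate iterate of period \(|\bt|\). On its critical circle,
\begin{equation}\label{eq:coindex}
 \iota=nk-\mu_y(m)-1 .
\end{equation}
If \(y^m\) is not good, its summand in \(J(\bt)\) is zero. If \(y^m\) is good, this summand has a basis consisting of a Thom class \(\vartheta\) of degree \(\iota\) and a class of degree \(\iota+1\).
\end{lemma}

\begin{proof}
The Hessian is the functional \eqref{eq:action} for the linearized steps. Its Morse index is \(nk+i_1\), where \(i_1\) is the lower semicontinuous extension of the Conley--Zehnder index of the linearized flow; see \cite{RS,Ma}. The sign convention is fixed by a short positive rotation, for which the Morse index is \(nk+n\). Here the linearized flow is the sum of the transverse path and a constant path in the plane of the radial and Reeb directions. Thus \(i_1=\mu_y(m)-1\), the nullity is two, and \eqref{eq:coindex} follows.

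The circle is a Morse--Bott critical manifold of \(F_\bt|_S\). Its summand is therefore the cohomology of the circle, shifted by \(\iota\) and twisted by the orientation character \(\chi\) of the bundle \(V_+\) of positive eigenspaces. It remains to show that \(\chi=(-1)^{\mu_y(m)-\mu_y(1)}\).

By \eqref{eq:stabilization} we may append zeros and assume that \(k=mk_0\) with \(k_0\) even. Consider the convex set of real sequences \((s_i)_{i\in\Z}\) with \(s_{i+k}=s_i+m\tau_y\) and \(0\le s_{i+1}-s_i<\tau_0\). Such a sequence determines the word \(t_i=s_{i+1}-s_i\) and the critical point with \(z_i=y(s_i)\). Orient \(V_+\) over this convex set. Translating all \(s_i\) by \(\tau_y\) changes neither the word nor the critical point, and it multiplies the orientation by \(\chi\). The shift \(s_i\mapsto s_{i+1}\) lifts to \(V_+\) by cyclic permutation of the coordinates and multiplies the orientation by a constant sign. So its \(k_0\)-th power \(g\) preserves the orientation. At an evenly spaced sequence, the shift by \(k_0\) agrees with the translation by \(\tau_y\). Hence
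\[
 \chi=\det(g|_{V_+})=(-1)^{\dim V_+-\dim V_+^g}.
\]
The fixed space \(V_+^g\) is the positive eigenspace for \(y\) and a word of length \(k_0\). Since \(k\) and \(k_0\) are even, \eqref{eq:coindex} gives the claim.
\end{proof}

Let \(w\) be a nonzero critical point, \(V\) a maximal positive subspace, and \(D\) a small disk about \(w\) in \(w+V\). Then \(F_\bt>0\) on \(D\setminus\{w\}\), and restriction defines
\[
 \psi_w:R(\bt)\to H^*(D,D\setminus\{w\})\cong\F .
\]
This functional vanishes outside degree \(\iota(w)\). Up to sign it does not depend on \(V\), because the maximal positive subspaces form a connected set. If \(a\in R(\bt)\) maps to the Thom class \(\vartheta\) of a good iterate, then \(\psi_w(a)\ne0\) at every point \(w\) of the corresponding circle.

\section{An insertion product}\label{sec:product}

Let \(\bt\) and \(\bs\) be words and let \(m\ge1\). The word \((\bt\bs)^m\) arises from \(\bt^m\) by inserting \(m\) copies of \(\bs\), so
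\[
 E_{(\bt\bs)^m}=E_{\bt^m}\times E_\bs^m .
\]
Let \(\Theta\) be the linear subspace on which the first position variable \(\xi'_1\) of each inserted copy equals the position variable that immediately follows this copy. It has codimension \(mn\). On \(\Theta\), the function \(F_{(\bt\bs)^m}\) coincides with
\[
 F^\oplus(w,w'_1,\dots,w'_m)=F_{\bt^m}(w)+\sum_\nu F_\bs(w'_\nu).
\]
For \(a\in R(\bt^m)\) and \(b\in R(\bs)^{\otimes m}\), the class \(a\times b\) is supported in \(\{F^\oplus\le0\}\). We may therefore define
\[
 a*b=(a\times b)\cup[\Theta]\in R\bigl((\bt\bs)^m\bigr).
\]
This product commutes with continuation in both words. For a homogeneous class \(\sigma\in R(\bs)\), we call
\[
 f:R(\bt^m)\to R\bigl((\bt\bs)^m\bigr),\qquad f(a)=a*\sigma^{\times m},
\]
the \emph{insertion} of \(\sigma\). It has degree \(m(\deg\sigma+n)\).

Suppose now that all iterates of \(x\) are nondegenerate, and that \(|\bt^m|=l\tau_x\) and \(|\bs|=T\tau_x\) with positive integers \(l,T\). A critical point \(w''\) of \(F_{(\bt\bs)^m}\) belonging to \(x^{l+mT}\) closes up over each copy of \(\bs\). Hence it lies in \(\Theta\), and its components \(w,w'_1,\dots,w'_m\) are critical points belonging to \(x^l\) and \(x^T\). Put \(\psi_{w'}=\psi_{w'_1}\otimes\dots\otimes\psi_{w'_m}\).

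\begin{lemma}\label{lem:local}
If
\begin{equation}\label{eq:additive}
 \mu_x(l+mT)=\mu_x(l)+m\bigl(\mu_x(T)-n+1\bigr),
\end{equation}
then \(\psi_{w''}(a*b)=\pm\psi_w(a)\psi_{w'}(b)\) for all homogeneous \(a\) and \(b\).
\end{lemma}

\begin{proof}
By \eqref{eq:coindex}, the hypothesis says that \(\iota(w'')=\iota(w)+\sum_\nu\iota(w'_\nu)+mn\). Let \(V\subset\Theta\) be a maximal positive subspace for the common restriction to \(\Theta\) of the Hessians of \(F^\oplus\) and \(F_{(\bt\bs)^m}\). Then
\[
 \iota(w'')-mn\le\dim V\le\iota(w)+\sum_\nu\iota(w'_\nu),
\]
so both inequalities are equalities. Thus \(V\) is maximal positive for \(F^\oplus\) on the whole space. Extend \(V\) to a maximal positive subspace \(V''\) for \(F_{(\bt\bs)^m}\). Then \(V''\cap\Theta=V\), and \(V''\) is transverse to \(\Theta\) by a dimension count.

Let \(D\subset D''\) be the corresponding small disks. The restriction of \(a*b\) to \(D''\) is the image of \((a\times b)|_D\) under the Thom isomorphism. The space \(V\) can be deformed, through maximal positive subspaces for \(F^\oplus\), to a product of maximal positive subspaces for the factors. Hence \((a\times b)|_D=\pm\psi_w(a)\psi_{w'}(b)\).
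\end{proof}

The next lemma is the counterpart of \cite[Theorem~C]{CGGF} for the functional \eqref{eq:action}.

\begin{lemma}\label{lem:bounded}
There is \(t_*>0\) such that every continuation map raising the time by \(t_*\) is zero. The function \(r(t)\) is bounded on \((0,\infty)\).
\end{lemma}

\begin{proof}
\emph{Vanishing.} Let \(\bz\) be the zero word of length \(k'\), and let \(\bs\) be the word of the same length with all entries \(\tau_0/2\). The quadratic form \(F_\bz\) has \(n(k'-1)\) positive eigenvalues, the least being \(\sin(\pi/k')\). By \eqref{eq:HJ},
\[
 F_\bs\le Q:=F_\bz-\tfrac12c_H\tau_0|w'|^2\le F_\bz .
\]
For large \(k'\), the form \(Q\) has fewer than \(n(k'-1)\) positive eigenvalues, so the cohomology with supports in \(\{Q\le0\}\) vanishes in degree \(n(k'-1)\). The class
\[
 \mathbf 1=[\{\xi'_1=\dots=\xi'_{k'}\}]\in R^{n(k'-1)}(\bz)
\]
therefore continues to zero in \(R(\bs)\). The map \(a\mapsto a*\mathbf 1\) is the isomorphism \eqref{eq:suspension}. Thus \(R(\bt\bz)\to R(\bt\bs)\) is zero for every \(\bt\). By Lemma~\ref{lem:invariance}(ii), we can take \(t_*=|\bs|\).

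\smallskip
\noindent\emph{The local groups.} We bound \(\dim J\) by the method of Gromoll and Meyer \cite{GM}. Consider the finitely many numbers \(d\tau_y\), where \(y\in\PP\) and \(d\) is one or the order of a root of unity in the spectrum of \(P_y\). Given a period \(c\), let \(c_0\) be the least common multiple of those numbers of which \(c\) is an integer multiple. Then \(c=mc_0\) for an integer \(m\), and \(c_0\) takes only finitely many values. The maps \(\phi^c\) and \(\phi^{c_0}\) have the same fixed points, with the same nullities.

Fix a word \(\bt\) with positive entries and time \(c_0\). The diagonal \(E_\bt\subset E_{\bt^m}\) is the fixed space of a cyclic symmetry, and \(F_{\bt^m}=mF_\bt\) on it. It contains \(K_{\bt^m}\) and the kernels of the Hessians there. So the normal derivative of \(F_{\bt^m}\) vanishes along the diagonal, and the normal Hessian is nondegenerate near \(K_{\bt^m}\). By the Morse lemma with parameters, \(F_{\bt^m}\) is locally \(mF_\bt\) plus a fiberwise nondegenerate quadratic form. Each summand of \(J(\bt^m)\) is thus a shift of the corresponding summand of \(J(\bt)\), computed with coefficients twisted by one of the two sign characters of the circle. Hence \(\dim J(\bt^m)\) takes only finitely many values, and each is finite by Lemma~\ref{lem:exact}.

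\smallskip
For \(t>t_*\), the vanishing statement and Lemma~\ref{lem:exact} bound \(r(t)\) by the sum of \(\dim J\) over the periods in \((t-t_*,t]\). The number of these periods is bounded. On \((0,t_*]\) the function \(r(t)\) takes finitely many values.
\end{proof}

Put \(r=\max_{t>0}r(t)\), and call a time \(t\) \emph{full} if \(r(t)=r\). By Lemma~\ref{lem:invariance}(i), we can fix an open interval \(I_*\) of full times that contains no period.

\section{Equivariant cohomology and rank estimates}\label{sec:smith}

\subsection{Smith theory}

Let \(G=\Z/p\) and \(\HH=H^*(BG)=\F[u]\otimes\Lambda[\theta]\), with \(\deg u=2\) and \(\deg\theta=1\). The group \(G\) permutes the \(p\) blocks of \(E_{\bt^p}\) cyclically and preserves \(F_{\bt^p}\). Its fixed space is \(E_\bt\), on which \(F_{\bt^p}=pF_\bt\). Write \(R_G(\bt^p)\) and \(J_G(\bt^p)\) for the Borel equivariant versions of our groups. For words of the form \(\bt^p\), the isomorphisms of Lemma~\ref{lem:invariance}(i) and the sequence of Lemma~\ref{lem:exact} hold equivariantly, with the same proofs. They are compatible with restriction to the fixed space,
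\[
 \res:R_G(\bt^p)\to\HH\otimes R(\bt).
\]
We use two classical facts; see \cite[Chapter~VII, \S1]{Br} and \cite[Chapter~3]{AP}.
\begin{itemize}
\item[(S1)] The map \(\res\) becomes an isomorphism when \(u\) is inverted.
\item[(S2)] One has \(\dim R(\bt)\le\dim R(\bt^p)\). If equality holds, the forgetful map \(R_G(\bt^p)\to R(\bt^p)\) is onto, and homogeneous lifts of a homogeneous basis form an \(\HH\)-basis of \(R_G(\bt^p)\). In particular, \(\res\) is then injective.
\end{itemize}
Consequently, if \(t\) is full, then \(pt\) is full, and equality holds in (S2) for words of time \(t\). The intervals \(p^eI_*\) consist of full times and become arbitrarily long.

\begin{lemma}\label{lem:survive}
Let \(\bt\) have positive entries, and suppose that \(|\bt|\) is full and is not a period. Let \(y^m\) be a good nondegenerate iterate of period \(p^e|\bt|\). Then its Thom class \(\vartheta\in J(\bt^{p^e})\) comes from \(R(\bt^{p^e})\).
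\end{lemma}

\begin{proof}
We prove \(\partial\vartheta=0\) by induction on \(e\). For \(e=0\) there is no such iterate. Let \(e\ge1\), and put \(\bt^-=(1-\eps)\bt\) with \(\eps\) small. The time \(|\bt^-|\) is full, so \(\res\) is injective on \(R_G((\bt^-)^{p^e})\). Since \(G\) has odd order, it preserves the orientation of \(V_+\), and \(\vartheta\) lifts to an equivariant Thom class \(\vartheta_G\). It suffices to show that \(\partial\res\vartheta_G=0\).

If \(p\nmid m\), the circle of \(y^m\) has no fixed points, and \(\res\vartheta_G=0\). If \(p\mid m\), the circle is fixed pointwise, and \(V_+^G\) is the positive bundle of the good iterate \(y^{m/p}\). Its complement in \(V_+\) is a sum of complex bundles on which \(G\) acts by nontrivial characters. Complex bundles over a circle are trivial, so the Euler class of the complement is a multiple of a power of \(u\). Thus \(\res\vartheta_G=cu^j\otimes\vartheta'\), where \(\vartheta'\) is the Thom class of \(y^{m/p}\). By induction, \(\partial\vartheta'=0\).
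\end{proof}

\begin{lemma}\label{lem:cup}
Let \(\bt\le\bt'\) have positive entries. Suppose that \((|\bt|,|\bt'|]\) contains no period and that \((p|\bt|,p|\bt'|]\) contains at most \(\nu\) periods. Then \(u^\nu R_G((\bt')^p)\) lies in the image of \(R_G(\bt^p)\).
\end{lemma}

\begin{proof}
Move along the segment from \(\bt\) to \(\bt'\). Let \(\bs\ne\bt\) be a word on it such that \(p|\bs|\) is a period. Since \(|\bs|\) is not a period, \(G\) acts freely on \(K=K_{\bs^p}\). The group \(J_G(\bs^p)\) is a module over \(\varinjlim H_G^*(\NN)=H^*(K/G)\). As \(K/G\) is a union of circles, \(u\) acts on it by zero. By Lemma~\ref{lem:exact}, one factor of \(u\) suffices to move a class back across this period.
\end{proof}

\subsection{Equivariant insertion}

Recall Steenrod's construction \cite[Chapter~VII]{SE}. A class \(b\in H^d(Y,A)\) has a power \(\mathsf P(b)\in H_G^{pd}((Y,A)^p)\) that lifts \(b^{\times p}\). Its restriction to the diagonal is \(\St(b)\in\HH\otimes H^*(Y,A)\). The operation \(\St\) is natural, linear in each degree, and multiplicative up to sign. Moreover,
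\begin{equation}\label{eq:triangular}
 \St(b)\in c_d\,u^{d(p-1)/2}\otimes b+\HH\otimes H^{>d}(Y,A),
 \qquad c_d\in\F^\times .
\end{equation}

Let \(m=pm'\), and let \(\sigma\in R(\bs)\) be homogeneous. The insertion \(f:R(\bt^m)\to R((\bt\bs)^m)\) lifts to the \(\HH\)-linear map
\[
 f^G(a)=\bigl(a\times\mathsf P(\sigma^{\times m'})\bigr)\cup[\Theta]_G ,
\]
where \([\Theta]_G\) is the equivariant Thom class. This map commutes with continuation in \(\bt\). The fixed part \(\Theta^G\) is the subspace that defines the product for \(m'\) copies. The class \([\Theta]_G\) restricts to \([\Theta^G]\) times the Euler class of a representation without fixed vectors. Hence
\begin{equation}\label{eq:fixed}
 \res f^G(a)=c\,u^{j}\,\res(a)*\St(\sigma^{\times m'})
\end{equation}
with constants \(c\in\F^\times\) and \(j\ge0\).

Fix \(N\ge1\) and put \(\bt_j=\bt\bs^j\) for \(0\le j\le N\). For \(e\ge0\), let
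\[
 f_j^e:R(\bt_j^{p^e})\to R(\bt_N^{p^e})
\]
be the composition of the \(N-j\) insertions of \(\sigma\) with \(m=p^e\), and let \(\rho_j^e\) be its rank. For \(e\ge1\), let \(f_j^{G,e}\) be the composition of their equivariant lifts. Clearly
\begin{equation}\label{eq:rank-chain}
 0\le\rho_0^e\le\rho_1^e\le\dots\le\rho_N^e\le r .
\end{equation}

\begin{lemma}\label{lem:rank}
Suppose that all the times \(|\bt_j|\) are full, and let \(e\ge1\). Then \(\rho_j^e\le\rho_j^{e-1}\) for every \(j\). If \(\rho_i^e=\rho_{i+1}^{e-1}\), then \(f_i^{G,e}\) and \(f_{i+1}^{G,e}\) have the same image.
\end{lemma}

\begin{proof}
Invert \(u\) and use (S1) to regard \(f_j^{G,e}\) as a map
\[
 \HH[u^{-1}]\otimes R(\bt_j^{p^{e-1}})\to\HH[u^{-1}]\otimes R(\bt_N^{p^{e-1}}).
\]
By \eqref{eq:triangular}, \(\St\) sends a homogeneous basis of either space \(R\) to a basis of the corresponding free module. The class \([\Theta^G]\) is pulled back from a pair \((\R^d,\R^d\setminus\{0\})\), so \(\St[\Theta^G]\) is an invertible multiple of \([\Theta^G]\). By multiplicativity and \eqref{eq:fixed}, our map sends \(\St(a)\) to an invertible multiple of \(\St(f_j^{e-1}a)\), for every homogeneous \(a\). Therefore \((\im f_j^{G,e})[u^{-1}]\) is free of rank \(\rho_j^{e-1}\) over \(\HH[u^{-1}]\).

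Now choose \(\rho_j^e\) homogeneous classes whose images under \(f_j^e\) are linearly independent, and lift them by (S2). Again by (S2), the images of the lifts under \(f_j^{G,e}\) form part of a basis of the free module \(R_G(\bt_N^{p^e})\). They span a free summand \(M_j\subset\im f_j^{G,e}\) of rank \(\rho_j^e\). Inverting \(u\) gives \(\rho_j^e\le\rho_j^{e-1}\).

Finally,
\[
 M_i\subset\im f_i^{G,e}\subset\im f_{i+1}^{G,e}.
\]
If \(\rho_i^e=\rho_{i+1}^{e-1}\), the quotient \((\im f_{i+1}^{G,e})/M_i\) vanishes when \(u\) is inverted. It is a submodule of the free module \(R_G(\bt_N^{p^e})/M_i\), on which \(u\) is injective. So it is zero.
\end{proof}

We also need to detect equivariant classes at a fixed critical point. Let \(w\) be a nonzero critical point of \(F_\bt\), and let \(w^p\) be the corresponding critical point of \(F_{\bt^p}\). Define
\[
 \Psi_w=(1\otimes\psi_w)\circ\res:R_G(\bt^p)\to\HH .
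\]

\begin{lemma}\label{lem:detect}
\textup{(i)} The functional \(\Psi_w\) vanishes in degrees less than \(\iota(w^p)\). If \(a\) has degree \(\iota(w^p)\) and \(\psi_{w^p}\) is nonzero on its image in \(R(\bt^p)\), then \(\Psi_w(a)\ne0\).

\textup{(ii)} Suppose that the hypotheses of Lemma~\ref{lem:local} hold for \(m'\) copies and that \(\sigma\) maps to the Thom class of \(x^T\). For the insertion with \(m=pm'\) and homogeneous \(a\), one has \(\Psi_{w''}(f^Ga)\ne0\) if and only if \(\Psi_w(a)\ne0\).
\end{lemma}

\begin{proof}
Let \(D\) be a small disk in the positive eigenspace at \(w^p\). It is \(G\)-invariant, and \(D^G\) is a disk that defines \(\psi_w\). Thus \(\Psi_w\) factors through \(H_G^*(D,D\setminus\{w^p\})\). This module is free on a Thom class of degree \(\iota(w^p)\), whose restriction to \(D^G\) is a nonzero multiple of a power of \(u\) times the generator. This proves (i).

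For (ii), apply Lemma~\ref{lem:local} to \eqref{eq:fixed}. The functional \(\psi_{w'}\) is nonzero on \(\sigma^{\times m'}\) and kills the higher terms in \eqref{eq:triangular}. Hence \(\Psi_{w''}(f^Ga)\) is a nonzero multiple of a power of \(u\) times \(\Psi_w(a)\).
\end{proof}

\section{The single-orbit criterion}\label{sec:main-proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Rescale \(\Sigma\) so that \(\tau_x=1\), and write \(\alpha_j=\alpha_{xj}\). Let \(q\) be the number of commensurability classes among the periods. Choose positive numbers \(a_1,\dots,a_q\), with pairwise irrational ratios, such that every period lies in some \(a_\nu\Z\) and \(1\in a_1\Z\). We must prove \(q\ge n\). Suppose that \(q<n\).

\smallskip
\noindent\emph{Step 1: choice of the prime.}
The vector
\[
 \omega=(\alpha_1,\dots,\alpha_{n-1},1/a_2,\dots,1/a_q)\in\R^M
\]
has irrational coordinates. The Lie algebra \(W\subset\R^M\) of the closure of \(\Z\omega\) in \(\R^M/\Z^M\) is a rational subspace on which no coordinate vanishes identically. Its projection to the first \(n-1\) coordinates is the Lie algebra of the closure of \(\Z(\alpha_1,\dots,\alpha_{n-1})\). By (E), this projection contains a vector with positive coordinates, namely any sufficiently small vector \((\{m\alpha_j\})_j\). Hence there is \(v\in W\cap\Z^M\) whose coordinates are all nonzero and whose first \(n-1\) coordinates are positive. Fix an odd prime \(p>|v|_\infty\), and use it in Sections~\ref{sec:prelim}--\ref{sec:smith}.

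Translation by \(\omega\) is minimal on the closure of \(\Z\omega\). So for each \(\eps>0\) there is \(L(\eps)\) with the following property: for every \(\zeta\in W\), every interval of length \(L(\eps)\) contains an integer \(l\) with \(\|l\omega-\zeta\|<\eps\).

\smallskip
\noindent\emph{Step 2: choice of the scales.}
Put
\[
 N=r+1,\qquad B=(N+1)r+1,\qquad \eps_*=\frac1{4pN},
\]
\[
 \delta=\frac14\min_\nu a_\nu,\qquad \delta_0=\frac{\delta}{q(N+1)+1}.
\]
An interval of length \(\delta\) contains at most one period from each class. We will use the following consequence.
\begin{itemize}
\item[\((\ast)\)] Given \(c_0,\dots,c_N\in\R\), there is an open interval of length \(\delta_0\) in \((0,\delta)\) whose translates by \(c_0,\dots,c_N\) contain no period.
\end{itemize}
Choose integers \(0=e_0<e_1<\dots<e_B\) such that, with \(\eps_e=p^{e-e_B}\eps_*\),
\begin{equation}\label{eq:scales}
 p^{e_{\nu+1}-e_\nu-1}\delta_0\ge L\bigl(\eps_{e_{\nu+1}-1}/4\bigr)+1
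 \qquad(0\le\nu<B).
\end{equation}
The right side depends only on \(e_B-e_{\nu+1}\). The differences \(e_{\nu+1}-e_\nu\) can therefore be chosen one after another, beginning with the last.

\smallskip
\noindent\emph{Step 3: the class \(\sigma\) and its ranks.}
For large \(e'\), the interval \(p^{e'}I_*\) contains an integer \(T\) such that
\begin{equation}\label{eq:T}
 T\omega\equiv\beta\pmod{\Z^M},\qquad
 |\beta-\eps_0v|_\infty<\frac{\eps_0}{4N}.
\end{equation}
In particular, \(\{T\alpha_j\}=\beta_j\) for \(j\le n-1\). Let \(\bs\) be the \(p^{e'}\)-fold repetition of a word with positive entries and time \(T/p^{e'}\). By Lemma~\ref{lem:survive}, there is a homogeneous class \(\sigma\in R(\bs)\) that maps to the Thom class of \(x^T\).

Choose \(t_0>0\) so that \([t_0,t_0+NT+\delta]\) consists of full times, and fix an integer \(k>(t_0+\delta)/\tau_0\). For \(t\in(t_0,t_0+\delta)\) and \(0\le j\le N\), put
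\[
 \bt_j(t)=(t/k,\dots,t/k)\,\bs^j ,
\]
with \(k\) equal initial entries. This word has the full time \(t+jT\). Let \(\rho_j^e(t)\) be the ranks of Lemma~\ref{lem:rank} for these words, and set
\[
 \Phi^e(t)=\sum_{j=0}^N\rho_j^e(t)\in\{0,1,\dots,B-1\}.
\]

Call an open interval \(I\subset(t_0,t_0+\delta)\) \emph{\(e\)-regular} if it has length \(p^{-e}\delta_0\) and none of the numbers \(p^e(t+jT)\), with \(t\in I\) and \(0\le j\le N\), is a period. On such an interval each \(\rho_j^e\) is constant, because continuation is bijective and commutes with insertion. By \((\ast)\) there is a \(0\)-regular interval \(I_0\). We prove the following claim.

\smallskip
\emph{If \(\nu<B\) and \(I_\nu\subset I_0\) is \(e_\nu\)-regular, there is an \(e_{\nu+1}\)-regular interval \(I_{\nu+1}\subset I_\nu\) on which \(\Phi^{e_{\nu+1}}<\Phi^{e_\nu}\).}
\smallskip

Applying the claim \(B\) times gives a negative value of \(\Phi^{e_B}\), which is the desired contradiction.

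\smallskip
\noindent\emph{Step 4: two iterates of \(x\).}
Write \(e=e_{\nu+1}\). Since \(N=r+1\), the chain \eqref{eq:rank-chain} contains an equality. Choose \(i<N\) with
\begin{equation}\label{eq:equal-ranks}
 \rho_i^{e_\nu}=\rho_{i+1}^{e_\nu}\quad\text{on }I_\nu .
\end{equation}
By \eqref{eq:scales} there is an integer \(l\) with \([l,l+\delta/p]\subset p^{e-1}I_\nu\) and
\[
 l\omega\equiv v/p+\zeta\pmod{\Z^M},\qquad
 \bigl|\zeta+(i+\tfrac12)\eps_{e-1}v\bigr|_\infty<\eps_{e-1}/4 .
\]
For \(0\le j\le N\) put \(l_j=l+jp^{e-1}T\) and \(\zeta_j=\zeta+jp^{e-1}\beta\). Then \(l_j\omega\equiv v/p+\zeta_j\), and \eqref{eq:T} gives
\[
 \bigl|\zeta_j-(j-i-\tfrac12)\eps_{e-1}v\bigr|_\infty<\eps_{e-1}/2,
 \qquad |\zeta_j|_\infty<N\eps_e\le\frac1{4p}.
\]
In particular, the first \(n-1\) coordinates of \(\zeta_j\) are negative for \(j\le i\) and positive for \(j>i\). We draw three conclusions.

First, \(l_j\in a_1\Z\), while \(l_j\) has distance at least \(3a_g/(4p)\) from \(a_g\Z\) for \(2\le g\le q\). Hence
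\begin{equation}\label{eq:gap}
 (l_j,l_j+\delta/p]\ \text{ contains no period}\qquad(0\le j\le N).
\end{equation}

Second, for \(g\le n-1\) the fractional part \(\{l_j\alpha_g\}\) is the \(g\)-th coordinate of \(v/p+\zeta_j\). So \(\{l_{j+1}\alpha_g\}=\{l_j\alpha_g\}+p^{e-1}\{T\alpha_g\}\), and \eqref{eq:iteration} gives
\begin{equation}\label{eq:no-carry}
 \mu_x(l_{j+1})=\mu_x(l_j)+p^{e-1}\bigl(\mu_x(T)-n+1\bigr)\qquad(0\le j<N).
\end{equation}

Third, \(pl_j\omega\equiv p\zeta_j\), and the first \(n-1\) coordinates of \(p\zeta_j\) change sign between \(j=i\) and \(j=i+1\). So \(\{pl_{i+1}\alpha_g\}=\{pl_i\alpha_g\}+p^e\{T\alpha_g\}-1\) for \(g\le n-1\), and
\begin{equation}\label{eq:carry}
 \mu_x(pl_{i+1})=\mu_x(pl_i)+p^e\bigl(\mu_x(T)-n+1\bigr)+2(n-1).
\end{equation}

Put \(t_-=l/p^{e-1}\in I_\nu\). The word \(\bt_j(t_-)^{p^{e-1}}\) has time \(l_j\). Let \(w_j\) be its critical point with \(z_1=x(0)\), and let \(\iota_j=\iota(w_j^p)\). By \eqref{eq:coindex} and \eqref{eq:carry},
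\begin{equation}\label{eq:degree-gap}
 \iota_{i+1}=\iota_i+p^e(\deg\sigma+n)-2(n-1).
\end{equation}

\smallskip
\noindent\emph{Step 5: proof of the claim.}
By \((\ast)\), choose an \(e\)-regular interval \(I_{\nu+1}\subset(t_-,t_-+p^{-e}\delta)\subset I_\nu\), and take \(t_+\in I_{\nu+1}\). Suppose that \(\Phi^e(t_+)\ge\Phi^{e_\nu}(t_+)\). By Lemma~\ref{lem:rank}, each \(\rho_j^d(t_+)\) is nonincreasing in \(d\), so it must be constant for \(e_\nu\le d\le e\). Together with \eqref{eq:equal-ranks}, this gives \(\rho_i^e(t_+)=\rho_{i+1}^{e-1}(t_+)\). By Lemma~\ref{lem:rank} again,
\begin{equation}\label{eq:same-image}
 \im f_i^{G,e}=\im f_{i+1}^{G,e}\qquad\text{at }t=t_+ .
\end{equation}

Write \(\Lambda_j^\pm=R_G(\bt_j(t_\pm)^{p^e})\). By \eqref{eq:gap}, continuation identifies \(R(\bt_j(t_-)^{p^{e-1}})\) with \(R(\bt_j(t_+)^{p^{e-1}})\). So the formula \((1\otimes\psi_{w_j})\circ\res\) defines \(\HH\)-linear functionals \(\Psi_j\) on both \(\Lambda_j^-\) and \(\Lambda_j^+\), and they are compatible with continuation. The identity \eqref{eq:no-carry} is the hypothesis \eqref{eq:additive}. Thus \eqref{eq:fixed} and Lemma~\ref{lem:detect}(ii), transported from \(t_-\) to \(t_+\) by these identifications, give
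\begin{equation}\label{eq:detect}
 \Psi_N\bigl(f_j^{G,e}a\bigr)\ne0\iff\Psi_j(a)\ne0
\end{equation}
for homogeneous \(a\in\Lambda_j^+\).

Since \(t_-\in I_0\), the time of \(\bt_{i+1}(t_-)\) is full and is not a period. By Lemma~\ref{lem:survive}, the Thom class of \(x^{pl_{i+1}}\) comes from \(R(\bt_{i+1}(t_-)^{p^e})\). Lift such a class to \(\Lambda_{i+1}^-\) by (S2), and continue it to \(a\in\Lambda_{i+1}^+\). Then \(\deg a=\iota_{i+1}\), and \(\Psi_{i+1}(a)\ne0\) by Lemma~\ref{lem:detect}(i).

By \eqref{eq:same-image}, there is a homogeneous \(b\in\Lambda_i^+\) with \(f_i^{G,e}b=f_{i+1}^{G,e}a\). From \eqref{eq:detect} and \eqref{eq:degree-gap} we obtain
\[
 \Psi_i(b)\ne0,\qquad \deg b=\iota_i-2(n-1).
\]
The interval \((pl_i,pl_i+\delta]\) contains no point of \(a_1\Z\), and hence at most \(q-1\) periods. By \eqref{eq:gap} and Lemma~\ref{lem:cup}, the class \(u^{q-1}b\) comes from a homogeneous class \(b'\in\Lambda_i^-\). Then \(\Psi_i(b')=u^{q-1}\Psi_i(b)\ne0\), and Lemma~\ref{lem:detect}(i) yields
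\[
 \iota_i\le\deg b'=\iota_i-2(n-1)+2(q-1).
\]
This contradicts \(q<n\). Hence \(\Phi^e(t_+)<\Phi^{e_\nu}(t_+)\), which proves the claim and the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:elliptic}]
Each \(\alpha_j\) is irrational, so all iterates of \(x\) are nondegenerate and \(\kappa_x=n-1\). Let \(\alpha=(\alpha_1,\dots,\alpha_{n-1})\). The Lie algebra of the closure of \(\Z\alpha\) in the torus is the orthogonal complement of the span of \(\{c\in\Z^{n-1}:c\cdot\alpha\in\Z\}\). This span is rational, so by hypothesis it contains no nonzero vector with nonnegative coordinates. By Gordan's theorem of the alternative, the Lie algebra contains a vector with positive coordinates. The positive multiples of \(\alpha\) are dense in the closure. Hence \((\{m\alpha_j\})_j\) comes arbitrarily close to zero, and (E) holds.

In the last case of the corollary the multipliers are simple. So \(P_x\) is conjugate to a sum of rotations through angles \(\pm2\pi\alpha_j\), and the hypothesis is satisfied.
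\end{proof}

\begin{example}[Sharpness]\label{ex:ellipsoid}
Let \(\Sigma\) be the ellipsoid \(\sum_j|z_j|^2/a_j=1\) in \(\mathbb C^n\), where the numbers \(1/a_j\) are linearly independent over \(\Q\). Its prime closed characteristics are the \(n\) coordinate circles. The \(j\)-th circle has rotation numbers \(a_j/a_k\), \(k\ne j\), and satisfies the hypothesis of Corollary~\ref{cor:elliptic}. So the bound is sharp. The corollary also shows that every strictly star-shaped \(C^3\) hypersurface that agrees with \(\Sigma\) near one of these circles has at least \(n\) prime closed characteristics, whatever its shape elsewhere.
\end{example}

\section{The nondegenerate case}\label{sec:nondeg}

In this section (H1) holds and \(p\) is any odd prime. Put \(\Omega=\bigcup_{e\ge0}p^eI_*\).

\begin{proof}[Proof of Theorem~\ref{thm:coefficients}]
Let \(c\in\Omega\) be a period, and let \(m_j(c)\) be the number of good iterates of period \(c\) and index \(j\). Represent \(c\) by a word as in Lemma~\ref{lem:survive}. The dimension \(r(t)\) equals \(r\) on both sides of \(c\), so the kernel of \(\partial\) has half the dimension of \(J\). By Lemmas~\ref{lem:circle} and~\ref{lem:survive}, this kernel is spanned by the Thom classes. The remaining basis classes therefore map injectively under \(\partial\), and \eqref{eq:coindex} gives
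\begin{equation}\label{eq:jump}
 b_j(c)-b_j(c-0)=m_{j-1}(c)-m_{j+1}(c).
\end{equation}
In other words, each good iterate of index \(\mu\) moves one unit from \(b_{\mu-1}\) to \(b_{\mu+1}\).

Lemmas~\ref{lem:exact}, \ref{lem:circle}, and~\ref{lem:bounded} also give the following fact.
\begin{itemize}
\item[\((\ast\ast)\)] If \(t>t_*\) and \(b_j(t)\ne0\), some good iterate with period in \((t-t_*,t]\) has index \(j\) or \(j-1\).
\end{itemize}
Call \(\gamma=\Delta_y/\tau_y\) the \emph{slope} of \(y\). By \eqref{eq:iteration}, the degree in \((\ast\ast)\) satisfies \(|j-\gamma t|\le|\gamma|t_*+n\) for one of the finitely many slopes \(\gamma\). For large \(t\) these ranges are far apart, so \eqref{eq:jump} holds for each slope separately.

\smallskip
\noindent\emph{Positivity of the mean indices.}
Let \(y\) have slope \(\gamma\), and let \([t,t']\subset\Omega\) with \(t\) large. By \eqref{eq:jump}, the sum of the \(b_j\) over the range of \(\gamma\) is a constant \(r_\gamma\in[0,r]\) on this interval. The sum of the \(jb_j\) over this range increases by two at each good iterate of slope \(\gamma\). At time \(s\) it equals \(r_\gamma\gamma s+O(1)\). Every odd iterate of \(y\) is good, so
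\[
 r_\gamma\gamma\,(t'-t)\ge\frac{t'-t}{\tau_y}-O(1),
\]
with an error independent of the interval. Since \(t'-t\) can be arbitrarily large, \(\gamma>0\). Thus all mean indices are positive, and every \(C_j\) is finite.

\smallskip
\noindent\emph{Monotonicity.}
Fix \(j\in\Z\). Choose \(L\) so large that all iterates of index \(j\pm1\) have period less than \(L-1\), and that \(\gamma L>|j|+\gamma t_*+n+1\) for all slopes. Let \(\eps>0\) be small in terms of \(L\). The return times of a linear flow on a torus to a neighborhood of zero have bounded gaps. So there are arbitrarily large \(T\), with \([T,T+L]\subset\Omega\), and even integers \(k_y\) such that
\[
 |k_y\tau_y-T|<\eps,\qquad \|k_y\alpha_{yg}\|<\eps
 \qquad(y\in\PP,\ 1\le g\le\kappa_y).
\]
We now argue as for a common index jump \cite{LZ}. By \eqref{eq:iteration}, the number \(k_y\Delta_y\) is within \(O(\eps)\) of an integer. It is also within \(O(\eps)\) of \(\gamma T\), where \(\gamma\) is the slope of \(y\). So this integer \(d_\gamma\) depends only on \(\gamma\). Since the \(\alpha_{yg}\) are irrational, \eqref{eq:iteration} gives, for small \(\eps\),
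\[
 \mu_y(k_y+\ell)=d_\gamma+\mu_y(\ell)\qquad\bigl(1\le\ell\le(L+1)/\tau_y\bigr).
\]
As \(k_y\) is even, \(y^{k_y+\ell}\) is good exactly when \(y^\ell\) is good.

By \((\ast\ast)\) and the choice of \(L\), we have \(b_{d_\gamma+j}(T+L)=0\) if \(T\) is large. Sum \eqref{eq:jump} in degree \(d_\gamma+j\) over the periods in \((T+\eps,T+L]\), and then sum over the slopes. The result is
\begin{equation}\label{eq:difference}
 C_{j+1}-C_{j-1}=\sum_\gamma b_{d_\gamma+j}(T+\eps)\ge0 .
\end{equation}

\smallskip
\noindent\emph{The top degrees.}
Suppose that \(C_{j+1}>C_{j-1}\). By \eqref{eq:difference} and \((\ast\ast)\), there is an iterate \(y^m\) of some slope \(\gamma\) with \(m\le k_y\) and \(\mu_y(m)\ge d_\gamma+j-1\). Since \(m\Delta_y\le k_y\Delta_y\le d_\gamma+O(\eps)\),
\[
 \mu_y(m)-m\Delta_y\ge j-1-O(\eps).
\]
Let \(\eps\to0\). As \(\PP\) is finite, one orbit \(y\) satisfies \(\sup_m(\mu_y(m)-m\Delta_y)\ge j-1\). Hence \(j\le n\), and if \(j=n\), this orbit satisfies (E).
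\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nondeg}]
By Theorem~\ref{thm:coefficients}, all mean indices are positive. Under (a), the hypotheses of \cite[Theorem~1.1]{FZ}, recalled in the introduction, are then satisfied. Under (c), Theorem~\ref{thm:coefficients} provides an orbit satisfying (E), and Theorem~\ref{thm:main} applies.

For (b) we use the equivariant Morse relation \cite{Vi,LLW}, in the form stated in \cite[Section~2.3]{FZ}. Since \(\PP\) is finite and all mean indices are positive, there are integers \(U_i\ge0\) with
\[
 C_i=B_i+U_i+U_{i-1},
\]
where \(B_i=1\) for \(i\in\{n+1,n+3,\dots\}\) and \(B_i=0\) otherwise. Suppose that \(C_j=0\) for some \(j\ge1\). By Theorem~\ref{thm:coefficients}, \(C_{j-2}=C_{j-4}=\dots=0\). The Morse relation then gives \(U_i=0\) for all \(i\le j\), and so \(C_i=B_i=0\) for all \(i\le1\). Thus \eqref{eq:DLLW} holds, and \cite[Theorem~1.2]{DLLW} gives \(\#\PP\ge n\).
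\end{proof}

\begin{remark}[The remaining case]\label{rem:open}
Suppose that (H1) holds and \(\#\PP<n\). By our results, every positive integer is the index of a good iterate, \(C_{n-1}=C_{n+1}=C_{n+3}=\cdots\), some mean index lies in \((0,1)\), and no orbit satisfies (E). We cannot exclude this situation.

If \(x\) violates (E), the numbers \(n-1-(\mu_x(T)-T\Delta_x)\) have a positive lower bound. The identity \eqref{eq:additive} then fails as soon as \(m\) exceeds a constant independent of \(l\) and \(T\), so the proof of Theorem~\ref{thm:main} cannot start. The conjecture under (H1) would follow if every nondegenerate star-shaped hypersurface with finite \(\PP\) had \(C_{n-1}<C_{n+1}\). We do not know whether this is true.
\end{remark}

\end{document}
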